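\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}

\title{Weighted independent sets in regular uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for all $r\geq3$, $d\geq1$ and $\lambda>0$, the independence polynomial of a finite simple $d$-regular $r$-uniform hypergraph $H$ on $n$ vertices satisfies
\[
Z_H(\lambda)\leq Z_{H_d^r}(\lambda)^{n/(rd)},
\]
where $H_d^r$ is the hypergraph of Balogh, Bollob\'as and Narayanan. Their conjecture, recently proved by Chang, Fang, Gao and Yang, is the case $\lambda=1$. Our bound extends to maximum degree $d$, and it improves by a constant factor for every edge outside the copies of $H_d^r$. As a consequence, for large $n$, unions of copies of $H_d^r$ have the most independent sets of each given linear size.
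\end{abstract}

\section{Introduction}

A set of vertices of a hypergraph $H$ is independent if no edge lies inside it. Let $i_j(H)$ count the independent sets of size $j$, and let $Z_H(\lambda)=\sum_j i_j(H)\lambda^j$ be the independence polynomial at activity $\lambda$. The value $Z_H(1)$ counts all independent sets. For small $\lambda$ the polynomial is governed by pairs of edges with a large overlap, and for large $\lambda$ by the smallest vertex covers. Is one $d$-regular $r$-uniform hypergraph extremal in all these regimes?

For graphs the answer is yes. Following the asymptotic bound of Alon \cite{Alon}, the work of Kahn \cite{Kahn}, Galvin and Tetali \cite{GT} and Zhao \cite{Zhao} shows that $Z_G(\lambda)\leq Z_{K_{d,d}}(\lambda)^{n/(2d)}$ for every $d$-regular graph $G$ on $n$ vertices and every $\lambda>0$.

For $r\geq3$, let $H_d^r$ be obtained from $K_{d,d}$ by replacing each vertex on one side by a set of $r-1$ vertices. It is $d$-regular and $r$-uniform, it has $rd$ vertices and $d^2$ edges, and
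\[
Z_{H_d^r}(\lambda)=(1+\lambda)^{(r-1)d}+\bigl((1+\lambda)^d-1\bigr)\bigl((1+\lambda)^{r-1}-\lambda^{r-1}\bigr)^d.
\]
Balogh, Bollob\'as and Narayanan \cite{BBN} conjectured that it is extremal at $\lambda=1$. Chang, Fang, Gao and Yang \cite{CFGY} proved this conjecture and determined the cases of equality. Our main result covers every activity.

\begin{theorem}\label{main}
Let $r\geq3$ and $d\geq1$ be integers, and let $\lambda>0$. Every finite simple $d$-regular $r$-uniform hypergraph $H$ on $n$ vertices satisfies
\[
Z_H(\lambda)\leq Z_{H_d^r}(\lambda)^{n/(rd)}.
\]
The bound is attained exactly by the disjoint unions of copies of $H_d^r$.
\end{theorem}

We prove a stable form which does not assume regularity. Write $e(H)$ for the number of edges, and $e^*(H)$ for the number of edges in components not isomorphic to $H_d^r$.

\begin{theorem}\label{stable}
For all $r\geq3$, $d\geq1$ and $\lambda_0>0$ there is $\varepsilon>0$ such that, for all $\lambda\geq\lambda_0$, every finite simple $r$-uniform hypergraph $H$ with $n$ vertices and maximum degree at most $d$ satisfies
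\[
\frac{Z_H(\lambda)}{(1+\lambda)^n}\leq \exp\bigl(-\varepsilon e^*(H)\bigr)\left(\frac{Z_{H_d^r}(\lambda)}{(1+\lambda)^{rd}}\right)^{e(H)/d^2}.
\]
\end{theorem}

Davies, Jenssen, Perkins and Roberts \cite{DJPR2} showed how stability bounds individual coefficients in the graph case. Their idea gives the following.

\begin{cor}\label{sizes}
Fix $r\geq3$, $d\geq1$ and $\eta>0$, and let $N$ be sufficiently large. Among finite simple $d$-regular $r$-uniform hypergraphs on $n=rdN$ vertices, the union of $N$ copies of $H_d^r$ maximises $i_j$ for every $j\geq\eta n$.
\end{cor}

We do not treat $j<\eta n$, a range that Davies, Jenssen and Perkins \cite{DJP} settled for large graphs.

Before \cite{CFGY}, the case $\lambda=1$ was known for quasi-bipartite hypergraphs \cite{BBN}. Cohen, Perkins, Sarantis and Tetali \cite{CPST} gave asymptotic bounds for linear hypergraphs without cross-edges, and Zhang and Xu \cite{ZX} studied linear hypergraphs at small activity. For graphs, the occupancy method of Davies, Jenssen, Perkins and Roberts \cite{DJPR1} handles all activities at once by comparing the derivatives of $\log Z$. As reported in \cite{CFGY}, Sarantis, Tetali and Zheng \cite{STZ} showed that this comparison fails for hypergraphs.

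From \cite{CFGY} we take the idea of separating the $(r-1)$-sets that lie in $d$ edges. There these sets are deleted, the remainder is bounded by the occupancy method, and the sets are restored by the graphical Brascamp--Lieb inequality of Sah, Sawhney, Stoner and Zhao \cite{SSSZ}. We keep them, and let their activity follow a separate path, along which a comparison of derivatives is valid. The derivative of $\log Z$ is determined by the expected number of blocked vertices. We distribute this quantity among the edges by a local rule and bound what each edge receives. The proof uses none of the estimates of \cite{CFGY} and needs no computer calculation.

Section~\ref{proof} deduces the three results from Proposition~\ref{alloc}, which is proved in Section~\ref{est}.

\section{Preliminary}

Throughout, $H$ is a finite simple $r$-uniform hypergraph of maximum degree at most $d$. Theorem~\ref{stable} is trivial for $d=1$, so we assume $d\geq2$. Put
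\[
k=r-1\geq2,\qquad \ell=d-1,\qquad p=\frac{\lambda}{1+\lambda},\qquad q=1-p,\qquad z=\frac1\lambda,
\]
\[
\sigma_i=\frac1i\sum_{j=0}^{i-1}p^{-j}=\int_0^1(1+zt)^{i-1}\dd t,\qquad \Delta=\sigma_k-\sigma_{k-1}.
\]
The sequence $\sigma_i$ is increasing and convex, and $\sigma_1=1$. A downset is a family closed under taking subsets.

\begin{lemma}\label{down}
Let $\mathcal D$ be a nonempty downset on a set $A$ of size $i\geq1$. The proportion $\pi_j$ of $j$-subsets of $A$ that lie in $\mathcal D$ is nonincreasing in $j$. If $Y\in\mathcal D$ is chosen with probability proportional to $\lambda^{|Y|}$, then
\[
\E|Y|\leq\frac{ip}{1-q^i}\Pr(Y\neq\varnothing),\qquad\text{and}\qquad
\E|Y|\leq p\Bigl(i-\frac1{\sigma_i}\Bigr)\ \text{ if }A\notin\mathcal D.
\]
\end{lemma}
\begin{proof}
Deleting a random element of a uniform $(j+1)$-set gives a uniform $j$-set, so $\pi_{j+1}\leq\pi_j$. The law of $|Y|$ is $\operatorname{Bin}(i,p)$ reweighted by $\pi_j$. Its mean on any interval of values is therefore at most the binomial mean on that interval. Apply this to $[1,i]$ and to $[0,i-1]$.
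\end{proof}

Following \cite{CFGY}, call a $k$-set $S$ \emph{saturated} if it lies in $d$ edges, and write these edges as $S\cup\{t\}$ with $t\in T_S$. As observed there, every edge meeting $S$ contains $S$, so distinct saturated sets are disjoint. Two $k$-subsets of an edge intersect, so $T_S$ lies in the set $V_0$ of vertices outside all saturated sets. An edge is \emph{saturated} if it contains a saturated set, and \emph{ordinary} otherwise. Ordinary edges lie in $V_0$.

Two edges are \emph{adjacent} if they share exactly $k$ vertices. An adjacent pair is \emph{plain} if its union contains no third edge. Let $n_e$ count the edges adjacent to an ordinary edge $e$. These are all ordinary, and $n_e=0$ if $d=2$. Put
\[
\theta=1\quad(k=2),\qquad \theta=1+\frac1{4\ell}\quad(k\geq3).
\]

\begin{lemma}\label{pairs}
Every ordinary edge has $kn_e\leq r\ell$. Every plain pair of ordinary edges has $1/n_e+1/n_f\geq2\theta/\ell$.
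\end{lemma}
\begin{proof}
The first bound follows by summing degrees over $e$. Suppose that $S=e\cap f$ lies in $i$ edges, so $i\leq\ell$. An edge not containing $S$ that is adjacent to $e$ or $f$ has $k-1$ vertices in $S$. It cannot be adjacent to both, since it would then lie in $e\cup f$. Summing degrees over $S$ gives
\[
n_e+n_f\leq2(i-1)+\tfrac{k}{k-1}(d-i).
\]
Thus $n_e+n_f\leq2\ell$ for $k=2$, and $n_e+n_f\leq2\ell-1$ for $k\geq3$. Now use $1/n_e+1/n_f\geq4/(n_e+n_f)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Contract each saturated set to one vertex, still called $S$, so that its edges become the pairs $\{S,t\}$. Independently select each vertex of $V_0$ with probability $p$ and each contracted vertex with probability $y\in[0,1)$. Let $\Pi(p,y)$ be the probability that the selected set is independent, and let $I$ be the selected set conditioned on this event. Then $\Pi(p,p^k)=Z_H(\lambda)/(1+\lambda)^n$. For $H_d^r$ the function $\Pi$ equals
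\[
b(p,y)=(1-y)^d+q^d-(1-y)^dq^d.
\]
An edge $f\ni v$ \emph{blocks} $v$ if $f\setminus\{v\}\subseteq I$. Let $h_v$ be the probability that some edge blocks $v$. For $v\in V_0$ and saturated $S$ we have $\Pr(v\in I)=p(1-h_v)$ and $\Pr(S\in I)=y(1-h_S)$. Also
\begin{equation}\label{deriv}
-q\,\partial_p\log\Pi=\sum_{v\in V_0}h_v,\qquad -(1-y)\,\partial_y\log\Pi=\sum_Sh_S.
\end{equation}

Let $0<\delta<1/d$ and $\chi=1-d\delta$. A \emph{$\delta$-allocation} assigns, for each $I$ and each blocked $v\in V_0$, real shares with sum at most $1$ to the edges through $v$. We require that every saturated edge through $v$ receives $\delta$, and that the saturated edges blocking $v$, if there are any, also divide $\chi$ equally. The \emph{income} of an edge is the sum of its shares. The expected total income is thus at most $\sum_{v\in V_0}h_v$.

\begin{prop}\label{alloc}
For all $r\geq3$ and $d\geq2$ there are continuous functions $\delta:(0,1)\to(0,1/d)$ and $\rho:(0,1)\to(0,1]$ with the following properties.
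\begin{enumerate}
\item For all $H$, $p$ and $y$, there is a $\delta(p)$-allocation in which every ordinary edge has expected income at least $\rho(p)$.
\item For each $p_1\in(0,1)$, the function
\[
\Psi(p)=\int_0^p\frac{\rho(t)}{1-t}\dd t+\frac1{d^2}\log b(p,p^k)
\]
is bounded below on $[p_1,1)$ by a positive constant.
\end{enumerate}
\end{prop}

We first find the speed at which $y$ should move. Put
\[
\kappa=\frac{d\delta}{1-q^d}+\chi\bigl(1-(1-y)^d\bigr),\qquad
\Gamma=d\delta+\chi\bigl(1-(1-y)^d\bigr).
\]

\begin{lemma}\label{star}
Let $y>0$, and let $R_S$ be the expected total income of the edges through a saturated set $S$ in a $\delta$-allocation. Then $R_S+\kappa h_S\geq\Gamma$. If the component of $S$ is not $H_d^r$, the difference is at least a positive continuous function of $(p,y,\delta)$ that does not depend on $H$.
\end{lemma}
\begin{proof}
Condition on $I\setminus T_S$ and apply Lemma~\ref{down}. This gives
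\begin{equation}\label{s1}
\sum_{t\in T_S}h_t=d-\frac{\E|I\cap T_S|}{p}\geq d-\frac{d\,h_S}{1-q^d}.
\end{equation}
Let $C_t$ count the saturated edges blocking $t\in T_S$. Given $I\cap V_0$, the contracted vertices are independent, and each is present with probability $y$ or $0$. Hence
\begin{equation}\label{s2}
\E\Bigl[\frac{\mathbf 1_{S\in I}}{C_t}\Bigr]\geq\Pr(S\in I)\,\E\frac1{1+\operatorname{Bin}(d-1,y)}=(1-h_S)\frac{1-(1-y)^d}{d}.
\end{equation}
Add $\delta$ times \eqref{s1} to $\chi$ times the sum of \eqref{s2} over $t$. This proves the first assertion.

If a set $W$ contains a contracted vertex $S'$ and all of $T_{S'}$, then $\Pr(I\cap W=\{S'\})$ is at least its value under the product measure. Indeed, the only remaining constraints are those of the edges disjoint from $W$. In particular $\Pr(S\in I)\geq yq^d$. If some $t\in T_S$ lies in fewer than $d$ saturated edges, we may replace $d-1$ by $d-2$ in \eqref{s2}, which gives the required gain.

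Otherwise all edges meeting $T_S$ are saturated. If the component is not $H_d^r$, some $T_{S'}$ contains a nonempty proper subset of $T_S$ and misses the rest. With probability at least $y(1-y)^{d^2}q^d$, the vertex $S'$ is the only neighbour of $T_S$ in $I$. Then the number $i$ of unblocked vertices of $T_S$ satisfies $0<i<d$. These vertices are conditionally independent, so the inequality of Lemma~\ref{down} has a gap proportional to $1-q^i-\frac id(1-q^d)>0$. This gives the gain in \eqref{s1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Let $p_0$ correspond to the given activity, and take $\delta,\rho$ from Proposition~\ref{alloc}. Solve
\[
q\,y'(p)=(1-y)\kappa,\qquad y(p_0)=p_0^k
\]
backwards from $p_0$. If $y$ reaches $0$, keep it equal to $0$ for all smaller $p$. While $y>0$, differentiation and $d\delta+\chi=1$ give
\[
-q\frac{\mathrm d}{\mathrm dp}b(p,y(p))=d\bigl[\kappa(1-y)^d(1-q^d)+q^d(1-(1-y)^d)\bigr]=d\,\Gamma\,b.
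\]
Suppose that $H$ has $s$ saturated sets and $e_0$ ordinary edges. By \eqref{deriv}, Proposition~\ref{alloc} and Lemma~\ref{star}, along the path we have
\begin{equation}\label{ode}
-q\frac{\mathrm d}{\mathrm dp}\Bigl(\log\Pi-\frac sd\log b\Bigr)\geq e_0\rho+\sum_S(R_S+\kappa h_S-\Gamma)\geq e_0\rho.
\end{equation}
Where $y=0$ we have $b=1$, and the left side is still at least $e_0\rho$. Both $\Pi$ and $b$ tend to $1$ as $p\to0$. Since $e(H)=sd+e_0$, integration gives
\begin{equation}\label{integrated}
\log\Pi(p_0,p_0^k)\leq\frac{e(H)}{d^2}\log b(p_0,p_0^k)-e_0\Psi(p_0).
\end{equation}

It remains to gain a constant for each saturated set outside the copies of $H_d^r$. By Lemma~\ref{star} and \eqref{ode}, it suffices to find a subinterval of $(0,p_0]$ on which $p,q,y,1-y$ and the length are bounded below in terms of $r,d,\lambda_0$. If $p_0\leq1-1/(4k)$, an interval ending at $p_0$ will do, since $0\leq y'\leq1/(pq)$. Otherwise put $f=\log((1-y)/q)$. While $y>0$ we have $qf'=1-\kappa$, and so $-1/p\leq f'\leq\exp f$. Also $0\leq f(p_0)\leq\log k$. Integrating these two bounds in turn gives $qp^k\leq1-y\leq kq/p$. We may therefore use the interval $[1-1/(3k),1-1/(4k)]$. Together with \eqref{integrated} and the second part of Proposition~\ref{alloc}, this proves the theorem.
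\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{stable} with $e(H)=nd/r$. Equality forces $e^*(H)=0$. The converse holds because $Z$ is multiplicative over components.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sizes}]
Let $K$ be the union of $N$ copies of $H_d^r$, and suppose that exactly $N-N'$ components of $H$ are such copies, with $N'\geq1$. For $j\geq kdN=\deg Z_K$, let $\lambda\to\infty$ in Theorem~\ref{main}. For smaller $j$, choose $\lambda$ so that a random independent set of $K$ with weight $\lambda^{|I|}$ has mean size $j$. Then $\lambda\geq\eta$. Let $X=kd-|I|$ for the corresponding random set in one copy of $H_d^r$, and let $X_M$ be a sum of $M$ independent copies of $X$. By Theorem~\ref{stable}, there is a fixed $\varepsilon>0$ with
\begin{equation}\label{ratio}
\frac{i_j(H)}{i_j(K)}\leq \exp(-\varepsilon N')\,\frac{\max_i\Pr(X_{N-N'}=i)}{\Pr(X_N=\E X_N)}.
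\end{equation}
Suppose that there are counterexamples with $N\to\infty$. Along a subsequence, the positive integer $\E X_N$ is constant or tends to infinity. In the first case $\lambda\asymp N$. For $M\sim N$, the variable $X_M$ then tends to a Poisson variable, whose integer mean is a mode. In the second case, note that $\Pr(X=0)\asymp1$ and $\Pr(X=1)\asymp\operatorname{Var}X\asymp\E X$. So the characteristic function of $X$ has modulus at most $\exp(-\Omega(t^2\operatorname{Var}X))$ on $[-\pi,\pi]$, and Fourier inversion gives the local central limit theorem for $X_M$ with $M\sim N$.

In both cases the denominator in \eqref{ratio} is $\Omega(N^{-1/2})$, so a counterexample has $N'=O(\log N)$. The last fraction in \eqref{ratio} then tends to $1$, a contradiction.
\end{proof}

\section{Estimates}\label{est}

We prove Proposition~\ref{alloc}. First we give the allocation and reduce its validity to one numerical inequality. We then verify that inequality, and finally treat $d=2$.

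\subsection{The allocation}

Put $B=r(1-\ell\delta-\rho\sigma_r)$, and suppose that $B\geq0$. For $d\geq3$ we take
\[
\delta=\rho\sigma_{k-1},\qquad \tau=\frac{B}{r\ell},\qquad \bar\tau=\frac{\theta B}{k\ell},\qquad P(f)=\min\Bigl\{\bar\tau,\frac{B}{kn_f}\Bigr\},
\]
with $P(f)=\bar\tau$ if $n_f=0$. Then $\tau\leq P(f)\leq\bar\tau$ by Lemma~\ref{pairs}, and $\chi-\ell\tau=\rho\sigma_r-\delta>0$. For $d=2$, ordinary edges are never adjacent, and we set $\tau=P(f)=0$.

Let $v\in V_0$ be blocked by the set $\mathcal C$ of edges. Give $\delta$ to every edge through $v$. Distribute a further $\chi$ by the first rule that applies.
\begin{enumerate}
\item If $\mathcal C$ has saturated members, they divide $\chi$ equally.
\item If $\mathcal C=\{f\}$, each edge through $v$ adjacent to $f$ gets $P(f)$. The edge $f$ gets the rest, which may be negative.
\item If the members of $\mathcal C$ contain a common $k$-set, each edge containing this set gets $\tau$. The members of $\mathcal C$ divide the rest, which is at least $\chi-\ell\tau$, equally.
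\item Otherwise $\chi$ is divided equally among the members of $\mathcal C$ adjacent to all other members, or among all of $\mathcal C$ if there is no such member.
\end{enumerate}

Fix an ordinary edge $e$, and condition on $J=I\setminus e$. An edge $f\neq e$ meeting $e$ is \emph{active} if $f\setminus e\subseteq J$, and $f\cap e$ is then called a \emph{trace}. The possible values of $Y=I\cap e$ are the proper subsets of $e$ that contain no trace. Put
\[
F(J)=\sum_Yp^{|Y|}q^{r-|Y|}\bigl(\text{income of $e$ at }J\cup Y-\rho\bigr).
\]
We need the sum of $F(J)$, weighted by the product measure, to be nonnegative. Call $J$ \emph{short} if some trace has fewer than $k$ vertices.

\begin{lemma}\label{short}
If no edge is active, then $F(J)=p^kq\,(B-kn_eP(e))$. If $J$ is short and $A_1,\dots,A_j$ are disjoint traces, then the conditional expected income of $e$ is at least $\delta\sum_i1/\sigma_{|A_i|}$.
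\end{lemma}
\begin{proof}
In the first case a vertex $v\in e$ is blocked only when $Y=e\setminus\{v\}$, and $e$ is then its only blocker. Each adjacent edge is paid at $k$ vertices, and $1-p^r=p^kq\,r\sigma_r$. This gives the formula.

Suppose that $J$ is short and $e$ blocks $v$. Then every trace contains $v$, so every active edge also blocks $v$. Thus $e$ is never the only blocker, and it receives at least $\delta$ at each of its blocked vertices. By Lemma~\ref{down}, applied after conditioning on $Y\setminus A$, the expected number of blocked vertices in a trace $A$ is $|A|-\E|Y\cap A|/p\geq1/\sigma_{|A|}$.
\end{proof}

For $d\geq3$ put
\[
w=\lambda\int_0^1(1-t)(1+\lambda t)^{\ell-2}\dd t=\frac{(1+\lambda)^\ell-1-\ell\lambda}{\ell(\ell-1)\lambda}.
\]

\begin{lemma}\label{local}
Let $d\geq3$ and $B\geq0$. Every ordinary edge has expected income at least $\rho$, provided that
\begin{align}
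\rho\Delta-w(\chi-\ell\rho\Delta)&\leq\bar\tau,\label{condA}\\
jkz(\delta+\tau)+(r-j)\Bigl(\delta+\frac{\chi}{j+1}\Bigr)&\geq\rho(r\sigma_r-j)\qquad(2\leq j\leq r).\label{condB}
\end{align}
\end{lemma}
\begin{proof}
For short $J$, Lemma~\ref{short} and $\delta=\rho\sigma_{k-1}$ give $F(J)\geq0$. Suppose that $J$ is not short. Every active edge then has the form $e-u+t$. Call $u$ its \emph{direction} and $t$ its \emph{tip}. If the active edges have $j$ directions, the possible sets $Y$ have total weight $p^kq(r\sigma_r-j)$. A vertex $v\in e$ is blocked in one of two ways.
\begin{itemize}
\item $Y=e-u-v$, where $u\neq v$ is a direction. The blockers are the active edges of direction $u$, and $e$ receives at least $\delta+\tau$. There are $jk$ such pairs $(u,v)$.
\item $Y=e-v$, where $v$ is not a direction. The blockers are $e$ and all active edges.
\end{itemize}

Let $j\geq2$. Active edges of different directions are adjacent only if they have the same tip. So each direction has at most one active edge adjacent to all the others. In the second situation the fourth rule therefore gives $e$ at least $\delta+\chi/(j+1)$. By \eqref{condB}, $F(J)\geq0$.

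Let $j=1$, with $i$ active edges. In the second situation the third rule gives $e$ at least $\delta+\tau+(\chi-\ell\tau)/(i+1)$. Hence
\[
F(J)\geq kp^{k-1}q\,\phi(i),\qquad \phi(i)=\tau-\rho\Delta+\frac{p(\chi-\ell\tau)}{i+1}.
\]
If $f$ is the only active edge, we may add $kp^{k-1}q^2(P(f)-\tau)$ to this bound. Every active edge forms a plain pair with $e$, since a third edge in their union would be active in another direction.

Let $T$ be the set of tips of all edges adjacent to $e$, and fix $J\setminus T$. The sets $A=J\cap T$ for which $J$ is independent and not short form a downset $\mathcal D$, with weights proportional to $\lambda^{|A|}$. We may assume that $\mathcal D$ is nonempty. Discard the terms with $j\geq2$. Split each term $\lambda^{|A|}F(J)$ with $j=1$ equally among its $|A|$ active edges.

Consider the total assigned to an edge $f$ whose tip is a singleton of $\mathcal D$. The sets $A$ that contribute correspond to a downset on at most $\ell-2$ further tips. Pad this ground set to size $\ell-2$, and let $\pi_i$ be as in Lemma~\ref{down}. The part of the total that comes from $\phi$ is $kp^{k-1}q$ times
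\[
\sum_{i=0}^{\ell-2}\pi_i\binom{\ell-2}{i}\frac{\lambda^{i+1}}{i+1}\phi(i+1).
\]
With every $\pi_i$ equal to $1$, this sum would be
\[
p(1+\ell w)(\tau-\rho\Delta)+pw(\chi-\ell\tau)=p\bigl(\tau-\rho\Delta+w(\chi-\ell\rho\Delta)\bigr)\geq-p(\bar\tau-\tau),
\]
by \eqref{condA}. Both $\phi$ and $\pi_i$ are nonincreasing. Replacing every $\pi_i$ by its value at the first negative term, if there is one, can only lower the sum. So the sum is always at least $-p(\bar\tau-\tau)$. Including the extra term for a single active edge, the total assigned to $f$ is at least $-kp^kq(\bar\tau-P(f))$. This bound also holds if nothing is assigned to $f$.

Adding the term $A=\varnothing$ from Lemma~\ref{short}, we obtain
\[
\sum_{A\in\mathcal D}\lambda^{|A|}F(J)\geq p^kq\Bigl[B-kn_eP(e)-k\sum_{f:\ e,f\text{ plain}}(\bar\tau-P(f))\Bigr].
\]
This is nonnegative if $P(e)+\bar\tau-P(f)\leq B/(kn_e)$ for every plain pair. That is clear when $P(f)=\bar\tau$. Otherwise $P(f)=B/(kn_f)$, and Lemma~\ref{pairs} gives $P(e)+\bar\tau\leq2\bar\tau\leq\frac Bk(1/n_e+1/n_f)$.
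\end{proof}

\subsection{Reduction to one inequality}

Set
\[
\xi=\frac1\Delta,\quad \alpha=\frac{\sigma_k-1}{\Delta},\quad \beta=\alpha-1,\quad a=\frac{\alpha}{k-1},\quad \gamma=\frac{p^{-k}-1}{\Delta},\quad g=\gamma-\alpha.
\]
Convexity of $\sigma_i$ gives $0<a\leq1\leq\alpha$. The identities $iz\sigma_i=p^{-i}-1$ and $p^{1-k}=\sigma_{k-1}+k\Delta$ give
\begin{equation}\label{ids}
z(\beta+\xi)=1+a,\qquad \gamma=k(1+z+a),\qquad g=k(1+z)+a.
\end{equation}
Also $g\Delta=r(\sigma_r-\sigma_k)$. Since $\Delta=z\int_0^1t(1+zt)^{k-2}\dd t$ and $\int_0^1(t-\frac23)t^i\dd t\geq0$ for $i\geq1$, we have $\Delta\geq\frac23z(\sigma_{k-1}-1)+\frac z2$. Equivalently,
\begin{equation}\label{beta}
\beta+\tfrac34\xi\leq\tfrac32\lambda.
\end{equation}
We parametrise $\rho$ by a real number $x$, and define $c$, by
\begin{equation}\label{param}
\frac1\rho=d\sigma_k+x\Delta,\qquad c=r-\frac{g-rx}{\ell}.
\end{equation}

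\begin{lemma}\label{reduce}
Let $d\geq3$, and suppose that
\begin{equation}\label{key}
\theta c\geq k\bigl(1-w(1+x)\bigr).
\end{equation}
Then $c>0$, and this also holds if \eqref{key} is assumed with $1$ in place of $\theta$. Moreover $0<\rho\leq1$, $0<\delta<1/d$, and the hypotheses of Lemma~\ref{local} hold.
\end{lemma}
\begin{proof}
The ratio of consecutive coefficients of the polynomial $w(\lambda)$ is at most $(\ell-2)/3$, so
\begin{equation}\label{wratio}
zw\leq\tfrac12+\tfrac{\ell-2}{3}w.
\end{equation}
Substitute $x+\ell=(\ell c+g)/r$ and $g\leq kz+r$ in \eqref{key}. This gives
\[
c\Bigl(\frac{\theta r}{k}+\ell w\Bigr)\geq r-kzw+r(\ell-2)w\geq\frac{r+1}{3}\Bigl(\frac32+(\ell-2)w\Bigr).
\]
The same calculation applies with $1$ in place of $\theta$, so $c>0$ in both cases. We have $\theta r/k\leq\frac32$, and $w\leq\frac\lambda3(\frac32+\ell w)$ by \eqref{wratio}. Hence $c\geq\frac{r+1}3(1-\frac23\lambda)$. As $c>0$, it follows that
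\begin{equation}\label{cbound}
c\geq\frac{r+1}{j+1}\Bigl(1-\frac23\lambda\Bigr)\quad(j\geq2),\qquad x+d\geq1+\frac gr\geq\frac53+\frac{kz}{r}.
\end{equation}
Now $1/\rho=d\sigma_{k-1}+(x+d)\Delta$, which gives the ranges of $\rho$ and $\delta$. Also $\chi=(x+d)\rho\Delta$ and $B=\ell c\rho\Delta>0$. With these values, \eqref{condA} is exactly \eqref{key}. By \eqref{ids}, the left side of \eqref{condB} minus its right side is $\rho\Delta$ times
\[
(j-2)k+(j-1)(1+a)-kz+\frac{jkzc}{r}+\frac{r-j}{j+1}(x+d).
\]
When we insert \eqref{cbound}, the terms in $z$ cancel. Since $k(r+1)<r^2$, the expression exceeds
\[
(j-2)k+(j-1)+\frac{5(r-j)-2jr}{3(j+1)}.
\]
This equals $k/9$ for $j=2$, and is at least $k+2-r>0$ for $j\geq3$.
\end{proof}

\subsection{The extremal rate}

Put $\rho^*=-\frac{q}{d^2}\frac{\mathrm d}{\mathrm dp}\log b(p,p^k)$, so that $q\Psi'=\rho-\rho^*$ and $\Psi(0)=0$. The second part of Proposition~\ref{alloc} holds whenever $\rho>\rho^*$ throughout $(0,1)$. From now on, $x$ and $c$ denote the values that \eqref{param} associates with $\rho^*$. Put $\mu=p^k/(1-p^k)=\xi/\gamma$, $U=x+d\alpha$, and
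\[
u=\lambda\int_0^1(1-t)(1+\lambda t)^{\ell-1}\dd t,\qquad v=\mu\int_0^1(1-t)(1+\mu t)^{\ell-1}\dd t,
\]
\[
m=1+\ell u=\int_0^1(1+\lambda t)^\ell\dd t,\qquad \nu=1+\ell v=\int_0^1(1+\mu t)^\ell\dd t.
\]
With $Q=1-p^k$, differentiation gives
\[
d\rho^*=\frac{Q^d(1-q^d)/\sigma_k+q^d(1-Q^d)}{Q^d(1-q^d)+q^d}.
\]
Using $q^{-d}-1=d\lambda m$, $Q^{-d}-1=d\mu\nu$ and $\lambda=k\mu\sigma_k$, we can rewrite this as $kmx+\nu U=\gamma$. Thus
\begin{equation}\label{xeq}
(km+\nu)x=\gamma-d\alpha\nu,\qquad (km+\nu)U=\gamma+kmd\alpha,\qquad c=k-\beta-kux-vU.
\end{equation}
In particular $U>0$. For $d\geq3$ also put
\[
\omega=u-w=\lambda^2\int_0^1t(1-t)(1+\lambda t)^{\ell-2}\dd t.
\]

\begin{lemma}\label{ints}
Let $d\geq3$. Then $v<\mu\nu/2$ and $d\alpha v\leq5u/(4\sigma_{k-1})$. If $k=2$, then $(\gamma/2+d)v\leq2u$ and $2\omega\leq\mu m$. If $k\geq3$, then $v\leq\omega$.
\end{lemma}
\begin{proof}
We use Chebyshev's integral inequality for monotone functions. It gives the first bound at once, and also $w\leq3z\omega$.

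Let $\zeta=p+\dots+p^{k-1}$. Then $1+\lambda=(1+\mu)(1+\zeta)$, so $1+\lambda t\geq(1+\mu t)(1+\zeta t)$ on $[0,1]$. Chebyshev's inequality for the measure $2(1-t)\dd t$ gives $u/\lambda\geq Rv/\mu$, where $R=2\int_0^1(1-t)(1+\zeta t)^{\ell-1}\dd t$. Expanding,
\[
(1+\zeta)R\geq1+\tfrac{\ell+2}{3}\zeta+\tfrac{(\ell-1)(\ell+2)}{12}\zeta^2\geq\max\bigl\{\tfrac45d\zeta,\ \tfrac12(1+(\ell+2)\zeta)\bigr\}.
\]
Both differences in the last step are quadratics in $\zeta$ with negative discriminant, because $(7\ell+2)^2<75(\ell-1)(\ell+2)$ and $\ell+2<6(\ell-1)$. Now $\mu/\lambda=p^{k-1}/(1+\zeta)$ and $\alpha p^{k-1}\leq(k-1)p^{k-1}=\zeta/\sigma_{k-1}$. This proves the second bound.

For $k=2$ we have $\zeta=p$ and $\gamma/2=\lambda/\mu$, so $(\gamma/2+d)v\leq u\,\frac{1+(\ell+2)\zeta}{(1+\zeta)R}\leq2u$. Also $4t(1-t)(1+\lambda)\leq(1+\lambda t)^2$ gives $4(1+\lambda)\omega\leq\lambda^2m$. Since $\mu=\lambda^2/(1+2\lambda)$, we get $2\omega\leq\mu m$.

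For $k\geq3$ we have $z\mu\leq p/3$. Splitting off one factor $1+\mu t$ in $v$ gives $v\leq z\mu w+(z\mu)^2\omega\leq(q+p^2/9)\omega\leq\omega$.
\end{proof}

\subsection{Degrees at least three}

\begin{lemma}\label{strict}
For $d\geq3$, the values of $x$ and $c$ associated with $\rho^*$ satisfy \eqref{key} strictly.
\end{lemma}
\begin{proof}
Put
\[
G=c-k\bigl(1-w(1+x)\bigr)=kw-\beta-k\omega x-vU.
\]
We must show that $G+(\theta-1)c>0$. By the first assertion of Lemma~\ref{reduce}, it is enough to show that $G>0$. Lemma~\ref{ints} and $\nu U=\gamma-kmx$ give
\begin{equation}\label{vU}
vU<\tfrac12\xi-\tfrac12k\mu mx.
\end{equation}

\emph{The case $k=2$.} Here $\alpha=1$, $\beta=0$, $\xi=2\lambda$ and $\gamma=2z+4$. If $x\geq0$, then $G>2w-\lambda+(\mu m-2\omega)x\geq0$.

Suppose that $x<0$. By \eqref{xeq} we have $d\mu\nu>\mu\gamma$, that is, $(1-p^2)^{-d}>1+2\lambda$. Hence $dp(1+p)>2$, and so $\lambda>2/d$. By \eqref{xeq} and Lemma~\ref{ints},
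\begin{align*}
\tfrac12(2m+\nu)G&=w(2m+1)+(d-\gamma)\omega-v(\gamma/2+d+\ell^2w)\\
&\geq w+(\ell-5-2z)\omega+\frac{\ell(3\ell+8)}{4(\ell+1)}uw.
\end{align*}
This is positive if $\ell-5-2z\geq0$. Otherwise use $u\geq\lambda/2$ and the coefficientwise bound $\omega\leq\frac{\ell-1}{\ell+1}\lambda w$. The expression is then at least $w/(\ell+1)$ times
\[
3-\ell+\lambda\,\frac{11\ell^2-40\ell+40}{8}>\frac{7\ell^2-32\ell+52}{4(\ell+1)}>0,
\]
since both quadratics have negative discriminant.

For the other cases we need bounds on $\beta+\xi/2$. By \eqref{beta} it is at most $\frac32\lambda$. For $k=4$ it is at most $\frac{11}8\lambda$, because $\frac{11}8\Delta-z(\sigma_3-\frac12)=z((z-4)^2+2)/96$. For $k=3$,
\[
\beta=\frac{3\lambda}{2+3\lambda},\qquad \beta+\frac\xi2=\frac{3\lambda(1+\lambda)}{2+3\lambda}=\frac32\lambda-\frac{3\lambda^2}{2(2+3\lambda)}.
\]

\emph{The case $k\geq3$, $(k,\ell)\neq(3,2)$ and $x<0$.} We have $vU=\frac v\nu(\gamma+km|x|)$ and $km|x|\leq d\alpha\nu$. Also $vm-\omega\nu=v-\omega+\ell vw\leq\ell vw$. Therefore
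\[
G>kw-\beta-\frac\xi2-\frac{d\alpha\ell v}{m}w\geq\Bigl(k-\frac5{4\sigma_{k-1}}\Bigr)w-\beta-\frac\xi2.
\]
For $k\geq4$ this is nonnegative, as $w\geq\lambda/2$. For $k=3$ and $\ell\geq3$, use $\sigma_2=1+z/2$ and $w\geq\lambda(3+\lambda)/6$. The required inequality becomes
\[
(6+7\lambda)(3+\lambda)(2+3\lambda)-36(1+\lambda)(1+2\lambda)=23\lambda^2+21\lambda^3\geq0.
\]

\emph{The case $k\geq3$, $(k,\ell)\neq(3,2)$ and $x\geq0$.} By \eqref{xeq}, \eqref{ids} and $m\geq1+\lambda$,
\[
x\leq\frac{g-\ell\alpha}{km+1}\leq\frac{kz+k-1}{km+1}\leq\frac{kz}{r}.
\]
Together with \eqref{vU}, this gives
\[
G>k\lambda\int_0^1(1-t)\Bigl(1-\frac{kt}r\Bigr)(1+\lambda t)^{\ell-2}\dd t-\beta-\frac\xi2.
\]
The first term is at least $k(2k+3)\lambda/(6r)$. This equals $\frac{22}{15}\lambda>\frac{11}8\lambda$ for $k=4$, and exceeds $\frac32\lambda$ for $k\geq5$. For $k=3$ and $\ell\geq3$, keeping one more term of the expansion gives
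\[
\frac G\lambda>-\frac38+\frac5{16}(\ell-2)\lambda+\frac{3\lambda}{2(2+3\lambda)}.
\]
The right side is positive for $\lambda\geq\frac59$. For $\lambda<\frac59$ we obtain
\[
G>-\frac38\lambda+\frac{5\ell-4}{16}\lambda^2\geq-\frac{9}{16(5\ell-4)}>-\frac1{6\ell}.
\]
As in \eqref{wratio}, $zu\leq\frac12+\frac{\ell-1}3u$. So $ux\leq u(3z+2)/(4+3\ell u)\leq\frac12$. By \eqref{xeq} and \eqref{vU}, $c>\frac32-\frac32\lambda>\frac23$. Hence $G+c/(4\ell)>0$.

\emph{The case $(k,\ell)=(3,2)$.} Here $a=(1+3\lambda)/(2+3\lambda)$, and
\[
\tfrac{16}3\bigl(G+\tfrac c8\bigr)=(12+8\lambda)x-(9z+1+3a-8\lambda),\qquad x=\frac{3z+3+3a-6a\nu}{3+3\lambda+\lambda^2+\nu}.
\]
Multiplied by the denominator of $x$, the first expression becomes
\[
\frac{10-2\lambda+33\lambda^2}{2+3\lambda}+(23-3a)\lambda^2+8\lambda^3-(\nu-1)\bigl(9z+1+75a+(48a-8)\lambda\bigr).
\]
The last bracket is at most $9z+76+40\lambda\leq20z(1+3\lambda+3\lambda^2)=20\lambda^2/\mu$. Also $\nu-1=\mu(1+\mu/3)\leq\mu(1+\lambda/9)$. So the subtracted term is less than $20\lambda^2+8\lambda^3$, and the expression is positive.
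\end{proof}

For $d\geq3$, define $\rho(p)$ by equality in \eqref{key}. The left side of \eqref{key} minus its right side is an increasing linear function of the parameter $x$. Thus $\rho$ is continuous, and $\rho>\rho^*$ by Lemma~\ref{strict}. Lemmas~\ref{local} and~\ref{reduce} now give Proposition~\ref{alloc} for $d\geq3$.

\subsection{Degree two}

For $d=2$, distinct active edges have disjoint traces, all of size less than $k$. We choose $0<V<\sigma_r$ and put $1/\rho=\sigma_r+V$ and $\delta=\rho V$. Then $0<\delta<\frac12$ and $B=0$. By Lemma~\ref{short}, only short sets $J$ need attention.

\begin{lemma}\label{two}
Proposition~\ref{alloc} holds for $d=2$ and $k\geq3$, with $V=\sigma_{k-1}-p^2\Delta$.
\end{lemma}
\begin{proof}
The integral formula for $\Delta$ gives $p\Delta\leq\sigma_{k-1}-\sigma_{k-2}$ and $\Delta\leq z\sigma_{k-1}$. Hence $V\geq\sigma_{k-2}$ and $2V\geq\sigma_{k-1}$. By Lemma~\ref{short}, this settles every $J$ with a trace of size at most $k-2$, or with two traces. Suppose that the only trace has size $k-1$, so that it comes from an ordinary edge. When one of its vertices is blocked, $e$ is a second blocker with conditional probability $p^2$, and then receives a further $\chi/2$. Since $\chi=\rho(\sigma_r-V)\geq2\rho\Delta$, the expected income is at least $(\delta+p^2\chi/2)/\sigma_{k-1}\geq\rho$.

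We have $1/\rho^*-1/\rho=\Delta(c/r+p^2)$, and it remains to show that this is positive. Here $km+\nu=r+(k\lambda+\mu)/2$. By \eqref{xeq}, $g-r\leq kz$ and $z\mu\leq1$,
\[
(km+\nu)\frac cr=k-\beta-\alpha\mu-\frac{(g-r)(k\lambda+\mu)}{2r}\geq\frac k2-\beta-\alpha\mu.
\]
Eliminating $\xi$ between \eqref{ids} and \eqref{beta} gives $\beta((k-1)q+3p)\leq3(k-2)p$. Thus $\beta\leq kp\leq\frac k2(1+p^2)$. Also
\[
\alpha\mu\leq\frac{kp^3}{1-p^3}\leq\frac{kp^2\lambda}{1+p}\leq kp^2\Bigl(\frac\lambda2+\frac14\Bigr).
\]
It follows that $(km+\nu)(c/r+p^2)\geq p^2(r-3k/4)>0$.
\end{proof}

\begin{lemma}\label{last}
Proposition~\ref{alloc} holds for $d=k=2$, with $V=1$.
\end{lemma}
\begin{proof}
Now $\delta=\rho=3p^2/(1+p+4p^2)$ and every trace is a single vertex, so Lemma~\ref{short} gives the first part. By \eqref{xeq},
\[
\frac1{\rho^*}-2=\frac{z^2+4z+1}{3+\lambda+\mu/2},\qquad\text{while}\qquad \frac1\rho-2=\frac{z(z+3)}3.
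\]
So $\rho-\rho^*$ has the sign of $2z-(z+3)/(2z+4)$, which increases with $z$. Thus $\Psi$ first increases from $0$ and then decreases. As $p\to1$ we have $b(p,p^2)\sim5q^2$, and $\Psi$ tends to
\[
\frac14\log5-\frac12\int_0^1\frac{1+2t}{1+t+4t^2}\dd t=\frac18\log\frac{25}6-\frac{\sqrt{15}}{20}\arctan\sqrt{\frac53}>0.178-0.177>0.
\]
This gives the second part.
\end{proof}

Lemmas~\ref{two} and~\ref{last} complete the proof of Proposition~\ref{alloc}.

\begin{thebibliography}{99}
\bibitem{Alon} N.~Alon. Independent sets in regular graphs and sum-free subsets of finite groups. \emph{Israel J. Math.} 73 (1991), 247--256.
\bibitem{BBN} J.~Balogh, B.~Bollob\'as and B.~Narayanan. Counting independent sets in regular hypergraphs. \emph{J. Combin. Theory Ser. A} 180 (2021), 105405.
\bibitem{CFGY} A.~Chang, L.~Fang, G.~Gao and C.~Yang. Independent sets in regular uniform hypergraphs. arXiv:2611.15486, 2026.
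\bibitem{CPST} E.~Cohen, W.~Perkins, M.~Sarantis and P.~Tetali. On the number of independent sets in uniform, regular, linear hypergraphs. \emph{European J. Combin.} 99 (2022), 103401.
\bibitem{DJP} E.~Davies, M.~Jenssen and W.~Perkins. A proof of the upper matching conjecture for large graphs. \emph{J. Combin. Theory Ser. B} 151 (2021), 393--416.
\bibitem{DJPR1} E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts. Independent sets, matchings, and occupancy fractions. \emph{J. Lond. Math. Soc.} 96 (2017), 47--66.
\bibitem{DJPR2} E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts. Tight bounds on the coefficients of partition functions via stability. \emph{J. Combin. Theory Ser. A} 160 (2018), 1--30.
\bibitem{GT} D.~Galvin and P.~Tetali. On weighted graph homomorphisms. In \emph{Graphs, Morphisms and Statistical Physics}, DIMACS Ser. 63 (2004), 97--104.
\bibitem{Kahn} J.~Kahn. An entropy approach to the hard-core model on bipartite graphs. \emph{Combin. Probab. Comput.} 10 (2001), 219--237.
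\bibitem{SSSZ} A.~Sah, M.~Sawhney, D.~Stoner and Y.~Zhao. A reverse Sidorenko inequality. \emph{Invent. Math.} 221 (2020), 665--711.
\bibitem{STZ} Sarantis, Tetali and Zheng, 2026. Cited through \cite{CFGY}.
\bibitem{ZX} W.~Zhang and K.~Xu. The upper bounds on occupancy fraction and variance fraction for linear regular uniform hypergraphs. arXiv:2610.32527, 2026.
\bibitem{Zhao} Y.~Zhao. The number of independent sets in a regular graph. \emph{Combin. Probab. Comput.} 19 (2010), 315--320.
\end{thebibliography}

\end{document}
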